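\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Rloc}{\R_{\mathrm{loc}}}
\newcommand{\Dloc}{\D_{\mathrm{loc}}}
\newcommand{\Op}[1]{\mathrm{O}_{#1<\infty}}
\newcommand{\Cae}{\mathscr{C}_{\mathrm{a.e.}}}
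\newcommand{\Capp}{\mathscr{C}_{\approx}}
\DeclareMathOperator{\dom}{dom}

\title{A short proof of the representation theorem\\ for archimedean localizable rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Sch\"otz has shown that the archimedean localizable partially ordered commutative rings are, up to
  isomorphism, the rings of almost everywhere defined continuous real-valued functions on compact
  Hausdorff spaces. We give a short, self-contained proof of his theorem, including its statements
  on the extended Gelfand transformation. The starting point is a polynomial identity which shows
  that every element $p\ge 1$ of such a ring can be cancelled from inequalities. After this, a single
  division and Zorn's lemma produce the required characters. No Positivstellensatz is assumed and
  Baire's theorem is not needed.
\end{abstract}

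\section{Introduction}

Let $\R$ be a partially ordered commutative ring. One would like to view its elements as real-valued
functions, but the field $\RR(x)$, which has no ring morphism to $\RR$, shows that these functions
should be allowed to have poles. A suitable target is the ring $\Cae(X)$ of continuous functions defined
on dense open subsets of a space $X$. By a theorem of Sch\"otz \cite[Thm.~31]{schoetz:ae}, the following
two conditions are equivalent:
\begin{itemize}
  \item $\R$ admits an order embedding into $\Cae(X)$ for some compact Hausdorff space $X$.
  \item $\R$ is archimedean and localizable.
\end{itemize}
His theorem also says that ``localizable'' can be replaced by ``strongly localizable'', and that one
specific map, the extended Gelfand transformation, provides the embedding. We prove all of this in
Theorem~\ref{theorem:main}. Earlier representations by extended real-valued functions are due to
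Henriksen and Johnson \cite{henriksen.johnson} for lattice-ordered algebras, and to Hayes \cite{hayes}
for a class of rings that need not be lattice-ordered.

The proof in \cite{schoetz:ae} applies Krivine's archimedean Positivstellensatz \cite{krivine} to the bounded
part of a localization of $\R$. Strong localizability comes out at the very end, as a property of
functions. We proceed in the opposite order. Strong localizability is obtained first, by induction from
the identity \eqref{eq:identity}. It makes $1+t$ invertible for all positive $t$ in the localization,
and then the main step in the construction of characters amounts to dividing by such an element
(Lemma~\ref{lemma:division}). The Positivstellensatz is thus no longer an outside input. We can also do
without Baire's theorem, without a separate lemma on division by integers, and without the description
of the closure $(\R^+)^\ddagger$ in \cite[Thm.~27]{schoetz:ae}. (That description covers non-archimedean
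rings, too; it is not part of the main theorem and is not reproved here.) Beyond elementary algebra and
topology we use only Zorn's lemma and Tychonoff's theorem.

Several ingredients are borrowed. The objects that occur in the theorem are those of \cite{schoetz:ae},
and so are the two devices of multiplying by $1/q$ in Proposition~\ref{proposition:embedding} and of
describing a neighbourhood by a quadratic polynomial in Proposition~\ref{proposition:dense}.
The statement of Proposition~\ref{proposition:strong}(ii) is contained in \cite[Thm.~32]{schoetz:assoc}, where
it is derived from extremal positive functionals. Our identity \eqref{eq:identity} is a homogeneous
variant of the descent step in the usual proofs of Krivine's theorem.
Proposition~\ref{proposition:characters} is a special case of that theorem, and the passage from a maximal
module to a character by a Dedekind cut is classical, see \cite{becker.schwartz} and \cite[Ch.~5]{marshall}.
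Inverses are used to extend orders to total ones also in Fritz's work on semifields \cite{fritz}.
What we add is the direct proof of strong localizability and the shortcut that it opens.

Section~\ref{sec:preliminaries} contains the definitions and the identity just mentioned, and
Section~\ref{sec:functions} the easy direction of the theorem. Characters are constructed in
Section~\ref{sec:characters} and used in Section~\ref{sec:gelfand} to embed $\R$. The proof is completed in
Section~\ref{sec:main}, and Section~\ref{sec:app} records a by-product.

\section{Preliminaries} \label{sec:preliminaries}

We write $\NN=\{1,2,\dots\}$. Rings, subrings and ring morphisms are unital; the zero ring and the empty
space are allowed. A \emph{partially ordered commutative ring} is a commutative ring $\R$ with a
translation-invariant partial order whose cone $\R^+=\{r\in\R \mid r\ge0\}$ contains all squares and is
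closed under products. Subrings carry the induced order. A ring morphism $\Phi$ between two such rings is
\emph{positive} if $r\ge0$ implies $\Phi(r)\ge0$, and an \emph{order embedding} if the converse holds as well.
An order embedding is injective, hence an isomorphism of partially ordered rings onto its image.

\begin{definition} \label{definition:loc}
  For a partially ordered commutative ring $\R$, let $\Loc(\R)$ be the set of those $s\in 1+\R^+$ for
  which $rs\ge0$ implies $r\ge0$, for every $r\in\R$. The ring $\R$ is called
  \begin{itemize}
    \item \emph{archimedean} if $r\ge0$ whenever $r,h\in\R$ satisfy $kr+h\ge0$ for all $k\in\NN$,
    \item \emph{localizable} if each $r\in\R$ satisfies $-s\le r\le s$ for some $s\in\Loc(\R)$,
    \item \emph{strongly localizable} if $\Loc(\R)=1+\R^+$.
  \end{itemize}
\end{definition}

Localizable elements go back to \cite{schmuedgen.schoetz}. The second part of the next proposition is the
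basis of our proof.

\begin{proposition} \label{proposition:strong}
  Let $\R$ be a partially ordered commutative ring.
  \begin{enumerate}
    \item If $\R$ is strongly localizable, then it is localizable.
    \item If $\R$ is archimedean and localizable, then it is strongly localizable.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (i) Given $r\in\R$, put $s=1+r^2\in\Loc(\R)$. Then $2(s\pm r)=s+(1\pm r)^2\ge0$, and the factor
  $2\in\Loc(\R)$ can be cancelled.

  (ii) Let $p\ge1$ and $pr\ge0$. Choose $q,s\in\Loc(\R)$ with $p\le q$ and $-s\le r$. For every integer
  $k\ge0$ we have
  \begin{equation} \label{eq:identity}
    q\bigl((k+1)r+qs\bigr) \;=\; (q-p)(kr+qs) \,+\, kpr \,+\, (p-1)qs \,+\, q(r+s).
  \end{equation}
  If $kr+qs\ge0$, then all four terms on the right are in $\R^+$, and cancelling $q$ gives
  $(k+1)r+qs\ge0$. As $qs\ge0$, induction yields $kr+qs\ge0$ for all $k$. Since $\R$ is archimedean, $r\ge0$.
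\end{proof}

\section{Almost everywhere defined continuous functions} \label{sec:functions}

Let $X$ be a topological space and $\D$ a non-empty family of open subsets that is closed under finite
intersections. Consider the continuous real-valued functions whose domain belongs to $\D$, and identify
two of them if both are defined and agree on some member of $\D$. With pointwise operations on common
domains, the classes $[f]$ form a partially ordered commutative ring $\Capp(\D)$, in which $[f]\ge0$
means that $f$ is defined and non-negative on some member of $\D$. If $\D$ is the family of all dense
open subsets, this ring is denoted by $\Cae(X)$.

\begin{proposition} \label{proposition:functions}
  Let $X$ be any topological space.
  \begin{enumerate}
    \item If all members of $\D$ are dense, then $\Capp(\D)\to\Cae(X)$, $[f]\mapsto[f]$ is an order embedding.
    \item Every subring of $\Cae(X)$ is archimedean and strongly localizable.
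  \end{enumerate}
\end{proposition}
\begin{proof}
  A continuous function that is non-negative on a dense subset of its domain is non-negative everywhere.
  So in both rings of (i), $[f]\ge0$ holds if and only if $f\ge0$ on all of $\dom f$. This proves (i).

  For (ii), represent two elements by functions $f,g$ with the same domain $A$. If $k[f]+[g]\ge0$ for all
  $k\in\NN$, then $kf+g\ge0$ on $A$ for all $k$, so $f\ge0$. If $[g]\ge1$ and $[f][g]\ge0$, then $g\ge1$ and
  $fg\ge0$ on $A$, so again $f\ge0$.
\end{proof}

\section{Extended positive characters} \label{sec:characters}

Let $\R$ be a partially ordered commutative ring. The set $\Loc(\R)$ contains $1$ and is closed under
products. If $rs=0$ with $s\in\Loc(\R)$, then $\pm r\ge0$, so $r=0$. Hence $\R$ is a subring of the ring $\Rloc$
of fractions $r/s$ with $r\in\R$ and $s\in\Loc(\R)$. We order $\Rloc$ by
\[
  r/s\ge0 \quad:\Longleftrightarrow\quad r\ge0 .
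\]
This is independent of the representative, because $rs'=r's$ and $r\ge0$ imply $r's\ge0$ and thus $r'\ge0$.
The bounded elements and the positive bounded elements are
\[
  \B=\{a\in\Rloc \mid -n\le a\le n \text{ for some } n\in\NN\}
  \qquad\text{and}\qquad
  P=\{a\in\B \mid a\ge0\}.
\]
As $P$ contains $1$ and is closed under sums and products, $\B=P-P$ is a subring of $\Rloc$ (it is called
$\R^{\mathrm{bd}}_{\mathrm{loc}}$ in \cite{schoetz:ae}). Note that $1/s\in P$ for all $s\in\Loc(\R)$.

\begin{definition}
  The space $\K(\R)$ of \emph{extended positive characters} consists of the positive ring morphisms
  $\varphi\colon\B\to\RR$ and carries the topology of pointwise convergence.
\end{definition}

If $-n\le a\le n$, then $|\varphi(a)|\le n$. So $\K(\R)$ is a closed subset of a product of compact intervals,
and is a compact Hausdorff space by Tychonoff's theorem.

Now suppose that $\R$ is strongly localizable. For $t=r/s\in P$ we then have $s+r\in\Loc(\R)$, and therefore
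\begin{equation} \label{eq:inverse}
  (1+t)^{-1}=s/(s+r)\in P .
\end{equation}
By a \emph{module} we mean a set $M$ with $P\subseteq M\subseteq\B$, $M+M\subseteq M$ and $PM\subseteq M$.
It is \emph{proper} if $-1\notin M$.

\begin{lemma} \label{lemma:division}
  Let $\R$ be strongly localizable, $M$ a module and $a\in\B\setminus M$. Then $M-Pa$ is a proper module
  that contains $M$ and $-a$.
\end{lemma}
\begin{proof}
  Only properness is not obvious. Suppose that $-1\in M-Pa$, i.e.\ $ta-1\in M$ for some $t\in P$. Choose
  $n\in\NN$ with $n+a\in P$. Then
  \[
    (1+nt)\,a=n(ta-1)+(n+a)\in M .
  \]
  Multiplication by $(1+nt)^{-1}\in P$ gives $a\in M$, a contradiction.
\end{proof}

\begin{proposition} \label{proposition:characters}
  Let $\R$ be strongly localizable and $a\in\B$. If $\varphi(a)>0$ for all $\varphi\in\K(\R)$, then $a\ge0$.
\end{proposition}
\begin{proof}
  Suppose that $a\notin P$. By Lemma~\ref{lemma:division}, $P-Pa$ is a proper module, and Zorn's lemma
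  enlarges it to a maximal proper module $M$. Then $-a\in M$. By maximality and the same lemma, $b\notin M$
  implies $-b\in M$ for every $b\in\B$.

  By \eqref{eq:inverse}, $\B$ contains $\QQ$ and $P$ contains the non-negative rationals. Being proper, $M$
  contains no negative rational. Since every $b\in\B$ lies between two integers,
  \[
    \varphi(b)=\sup\{\lambda\in\QQ \mid b-\lambda\in M\}
  \]
  is a real number. Clearly $\varphi(1)=1$, $\varphi\ge0$ on $M$, and $\varphi(b+c)\ge\varphi(b)+\varphi(c)$.
  For rational $\lambda>\varphi(c)$ we have $c-\lambda\notin M$, hence $\lambda-c\in M$. This shows
  $\varphi(-c)\ge-\varphi(c)$, so that
  \[
    \varphi(b)\ge\varphi(b+c)+\varphi(-c)\ge\varphi(b+c)-\varphi(c).
  \]
  Thus $\varphi$ is additive, and therefore $\QQ$-linear.

  Let $t\in P$ and $b\in\B$. For rational $\lambda<\varphi(b)$ we have $b-\lambda\in M$, hence $tb-\lambda t\in M$
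  and $\varphi(tb)\ge\lambda\varphi(t)$. In the limit, $\varphi(tb)\ge\varphi(t)\varphi(b)$, and replacing $b$ by
  $-b$ gives equality. As $\B=P-P$, the map $\varphi$ is multiplicative. So $\varphi\in\K(\R)$, and
  $\varphi(a)\le0$ because $-a\in M$. This contradicts the hypothesis.
\end{proof}

\section{The extended Gelfand transformation} \label{sec:gelfand}

Let $\R$ be localizable. For $s\in\Loc(\R)$ consider the open set
\[
  \Op{s}=\{\varphi\in\K(\R) \mid \varphi(1/s)>0\},
\]
on whose complement $\varphi(1/s)=0$. Since $\Op{q}\cap\Op{s}=\Op{qs}$, the family $\Dloc(\R)$ of these
sets is closed under finite intersections.

Sending $b\in\B$ to the class of the function $\varphi\mapsto\varphi(b)$ on $\K(\R)=\Op{1}$ defines a ring
morphism $\B\to\Capp(\Dloc(\R))$ that maps every $1/s$ to a unit. By the universal property of fractions, it
extends to the subring of $\Rloc$ formed by the quotients $b/(1/s)$. This subring contains $\R$: for each
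$r\in\R$, localizability provides an $s\in\Loc(\R)$ with $r/s\in\B$, and $r=(r/s)/(1/s)$.

\begin{definition}
  The restriction of this extension to $\R$ is the \emph{extended Gelfand transformation}
  $\R\to\Capp(\Dloc(\R))$, $r\mapsto\widehat r$. Explicitly, for any $s\in\Loc(\R)$ with $r/s\in\B$, the class
  $\widehat r$ is represented by the function $\varphi\mapsto\varphi(r/s)/\varphi(1/s)$ on $\Op{s}$.
\end{definition}

The explicit formula is the definition used in \cite{schoetz:ae}. It shows that the ring morphism
$r\mapsto\widehat r$ is positive. Moreover, whenever $r/s\in\B$,
\begin{equation} \label{eq:sign}
  \widehat r\ge0
  \quad\Longleftrightarrow\quad
  \text{there is $q\in\Loc(\R)$ with $\varphi(r/s)\ge0$ for all $\varphi\in\Op{q}$.}
\end{equation}
Here ``$\Rightarrow$'' is the definition of the order, and for ``$\Leftarrow$'' one restricts to $\Op{qs}$.

\begin{proposition} \label{proposition:embedding}
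  If $\R$ is archimedean and localizable, then the extended Gelfand transformation is an order embedding.
\end{proposition}
\begin{proof}
  Let $\widehat r\ge0$, and take $s$ and $q$ as in \eqref{eq:sign}. Then
  $\varphi\bigl(r/(qs)\bigr)=\varphi(1/q)\,\varphi(r/s)\ge0$ for all $\varphi\in\K(\R)$, because the first factor
  vanishes outside $\Op{q}$. By Proposition~\ref{proposition:strong}(ii), $\R$ is strongly localizable, so
  Proposition~\ref{proposition:characters} applies to $1+kr/(qs)$ for every $k\in\NN$. It gives $kr+qs\ge0$
  for all $k$, and hence $r\ge0$.
\end{proof}

\section{Representation by almost everywhere defined functions} \label{sec:main}

It remains to see that the domains $\Op{q}$ are dense.

\begin{proposition} \label{proposition:dense}
  If $\R$ is localizable and the extended Gelfand transformation is an order embedding, then $\Op{q}$ is
  dense in $\K(\R)$ for all $q\in\Loc(\R)$.
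\end{proposition}
\begin{proof}
  The open Euclidean balls with rational centre and radius form a base of the topology of $\RR^n$, and each
  of them has the form $\{x \mid f(x)<0\}$ with $f\in\ZZ[x_1,\dots,x_n]$. For $a_1,\dots,a_n\in\B$ and
  $b=f(a_1,\dots,a_n)$ we have $f(\varphi(a_1),\dots,\varphi(a_n))=\varphi(b)$. Hence the sets
  $U_b=\{\varphi \mid \varphi(b)<0\}$ with $b\in\B$ form a base of the topology of $\K(\R)$.

  If $b=r/s\in\B$ and $U_b$ does not meet $\Op{q}$, then $\widehat r\ge0$ by \eqref{eq:sign}. So $r\ge0$,
  therefore $b\ge0$, and $U_b$ is empty.
\end{proof}

\begin{theorem}[Sch\"otz] \label{theorem:main}
  For a partially ordered commutative ring $\R$, the following conditions are equivalent:
  \begin{enumerate}
    \item As a partially ordered ring, $\R$ is isomorphic to a subring of $\Cae(X)$ for some compact
      Hausdorff space $X$.
    \item $\R$ is localizable, and its extended Gelfand transformation $\R\to\Capp(\Dloc(\R))$ is an order
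      embedding.
    \item $\R$ is archimedean and localizable.
    \item $\R$ is archimedean and strongly localizable.
  \end{enumerate}
  In this case all members of $\Dloc(\R)$ are dense, and $\Capp(\Dloc(\R))\subseteq\Cae(\K(\R))$ via the
  canonical order embedding.
\end{theorem}
\begin{proof}
  The implications (i)$\,\Rightarrow\,$(iv)$\,\Rightarrow\,$(iii)$\,\Rightarrow\,$(ii) are
  Propositions~\ref{proposition:functions}(ii), \ref{proposition:strong}(i) and \ref{proposition:embedding},
  in this order. If (ii) holds, then Propositions~\ref{proposition:dense} and \ref{proposition:functions}(i)
  give the final assertion. Composing the two order embeddings
  $\R\to\Capp(\Dloc(\R))\to\Cae(\K(\R))$ yields (i) with $X=\K(\R)$.
\end{proof}

\section{An application} \label{sec:app}

Positivity of squares is known to be a redundant axiom for archimedean localizable rings. In
\cite[Prop.~4]{schoetz:ae} this is shown by a separate computation with Bernstein polynomials. Here it
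can be read off from the proof.

\begin{corollary}
  Let $\R$ be a commutative ring with a translation-invariant partial order such that $\R^+$ is closed
  under products. If $\R$ is archimedean and localizable, with the wording of
  Definition~\ref{definition:loc} unchanged, then $r^2\ge0$ for all $r\in\R$.
\end{corollary}
\begin{proof}
  There is $s\in\Loc(\R)$ with $0\le s$, and cancelling $s$ gives $1\ge0$. Apart from $1\ge0$, positivity
  of squares in $\R$ was used only in Proposition~\ref{proposition:strong}(i), which plays no role in
  the implications (iii)$\,\Rightarrow\,$(ii)$\,\Rightarrow\,$(i) of Theorem~\ref{theorem:main}. So $\R$
  admits an order embedding into $\Cae(\K(\R))$, where squares are positive.
\end{proof}

\end{document}
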